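# Set-dependent transients in Poincaré recurrence statistics never end

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of Hamiltonian maps show long power-like decays of Poincaré recurrence statistics, with exponents that depend on the recurrence-set. These decays are usually read as transients that precede a set-independent law. We prove that, for a $C^\infty$-generic area-preserving map near the strongly kicked standard map, the transients never end and take every possible shape. Fix finitely many recurrence-sets, for instance nested strips of half-width below $1/4$, and assign any continuous non-increasing profile to each. Then all the return probabilities approach their profiles simultaneously, along a sequence of ever longer time windows. In particular, any list of exponents recurs forever. The value $1/4$ is sharp, since wider strips give exponential decay.

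## I. Introduction

How fast a chaotic Hamiltonian system forgets its initial state is decided by its slowest orbits. When regular and chaotic motion coexist, these are the orbits that stick near regular structures. The usual way to count them is to fix a recurrence-set $B$ and record the probability $P_B(\tau)$ that an excursion away from $B$ lasts at least $\tau$ iterations. Since Refs. [1,2], this probability has been described by a power law $P_B(\tau)\sim\tau^{-\gamma}$.

The value of the exponent has a long history. Scaling models gave $\gamma\simeq1.96$ [3] and $\gamma=3$ [4], the latter being contested in [5]. Ensemble models and simulations now favour a universal $\gamma\simeq1.57$ for two-dimensional maps [6,7], with slowly decaying fluctuations in individual systems [8]. Smaller values and a different trapping mechanism are reported in higher dimensions [9,10].

Sala, Artuso and Manchein [11] asked how much of this depends on $B$. For coupled standard maps they found numerically that two nested strips give different exponents, about $0.9$ and $0.8$, up to the largest observed time $10^7$. Assuming a set-independent asymptotic law, they concluded that both decays are transients. They noted the lack of general statements about the shape and duration of such transients.

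The closest rigorous results concern other settings. Polynomial rates are known for specially constructed surface maps [12], and the dependence on the set has been analysed for non-uniformly expanding systems [13]. Lacroix and Kupsa [14] realized all admissible limit laws of return and hitting times, but along sequences of shrinking sets designed for the purpose.

Here the sets are fixed in advance, and we determine all the continuous transient shapes that can occur jointly for a generic map near the standard one. Several tools come from earlier work:

- Appendix A adapts Duarte's thick horseshoes [15], using the coding of Aubry and Abramovici [16].
- Tangencies of high order, and the Hénon-like return maps near them, are due to Gonchenko, Turaev and Shilnikov [17].
- Products of such return maps, open regions of periodic points, and the Baire scheme for universal dynamics come from [17–20].

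We prove the versions that we need. Universal dynamics on small discs does not by itself determine $P_B$, which counts orbits in the whole phase-space. The new step is to connect a periodic region to $B$ by a thin channel with prescribed transit times, and to show that this channel outweighs all other orbits.

Section II introduces the model and Sec. III the return statistics. The results are stated in Sec. IV and discussed in Sec. V. The appendices contain the constructions.

## II. Model

Let $\mu$ be the normalized area on $\mathbb T^2$. Let $\mathcal D$ be the space of $C^\infty$ diffeomorphisms preserving area and orientation, with the $C^\infty$ topology. This is a Baire space. A property is *generic* in an open set if it holds on a countable intersection of open dense subsets.

We write the standard map as in [11]:
$$f_K(x,y)=(\phi(x)-y,\;x)\bmod 1,\qquad \phi(x)=2x+K\sin2\pi x. \tag{1}$$
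For a coordinate on the circle, $|x|$ denotes the distance to the nearest integer, and $B_{[a]}=\{|x|<a\}$. For large $K$ the map is strongly hyperbolic, except near the critical lines $|x|=1/4$.

We call nonempty open sets $B_1,\dots,B_m$, with boundaries of zero area, *admissible* if for some $a<1/4$:

- every $B_j$ lies in $B_{[a]}$;
- for $i>j$, the set $B_i\setminus\overline{B_j}$ contains a point with $|y|>a$.

Strips of half-widths $0<a_1<\dots<a_m<1/4$ are admissible. So are any distinct discs in the rectangle $|x|<a<|y|$, ordered by radius.

## III. Return statistics

An *excursion* starts at a point of $B$ and runs until just before the next visit to $B$. Its length is the number of its points outside $B$. Let $\Phi_B(\tau)$ be the area of the starting points of excursions of length at least $\tau$. The formula of [11] reads
$$P_B(\tau)=\frac{\Phi_B(\tau)}{\Phi_B(1)},\qquad \Phi_B(\tau)=\mu\Big(f^\tau B\setminus\bigcup_{t=0}^{\tau-1}f^tB\Big). \tag{2}$$

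We use three elementary facts.

**(F1)** $\tau\Phi_B(\tau)\to0$. Indeed $\Phi_B$ is non-increasing, and it is summable because the sets in (2) are disjoint.

**(F2)** If $\mu(\partial B)=0$, each $\Phi_B(\tau)$ depends continuously on $f$ in the $C^0$ topology. This follows by dominated convergence, since almost every orbit avoids $\partial B$.

**(F3)** If one point is selected measurably on each excursion of a family, the selected points have the same area as the starting points. Indeed $f$ preserves area, and a point lies on at most one excursion.

## IV. Results

### A. Prescribed decay profiles

A *profile* is a continuous non-increasing function $g:[1,\infty)\to[0,1]$ with $g(1)=1$.

**Theorem 1.** *Let $B_1,\dots,B_m$ be admissible, and let $\varphi(T)>0$ tend to zero. For every sufficiently large $K$, the map $f_K$ has a neighbourhood $\mathcal O\subset\mathcal D$ in which a generic map has the following property. For every choice of profiles $g_1,\dots,g_m$ there are integers $T_n\to\infty$ such that*
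$$\lim_{n\to\infty}\frac{P_{B_j}(\lceil sT_n\rceil)}{P_{B_j}(T_n)}=g_j(s),\qquad j=1,\dots,m, \tag{3}$$
*locally uniformly in $s\ge1$. Moreover $P_{B_j}(T_n)>\varphi(T_n)/T_n$.*

Every continuous limit in (3) is a profile, so the theorem identifies the joint continuous limits exactly. Taking $g_j(s)=s^{-\gamma_j}$ gives coexisting power laws with any exponents $\gamma_j\ge0$, over arbitrarily many decades and at arbitrarily late times.

In particular, no $P_{B_j}$ is comparable to a power of $\tau$, even up to a slowly varying factor. By the last assertion, the windows occur at probabilities nearly as high as (F1) allows.

Some condition distinguishing the sets is necessary. For example, replacing $B$ by one of the lag-sets of [11] only shifts and rescales $P_B$, so it cannot change the limit in (3).

The proof has two parts. We say that a map has a *configuration of rank $r$* if it has periodic saddles $p_1,\dots,p_m$, each with $r$ distinct orbits of quadratic homoclinic tangency, such that:

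1. the orbit of $p_j$ and its $r$ tangency orbits avoid $\overline{B_j}$ and every $\partial B_i$;
2. the orbit of $p_j$ meets $B_i$ for every $i>j$;
3. the stable and the unstable manifold of the orbit of $p_j$ both meet $B_j$.

**Proposition 2.** *For admissible sets and every sufficiently large $K$, there is a neighbourhood $\mathcal O$ of $f_K$ in which maps with a configuration of rank $r$ are dense, for every $r$.*

**Proposition 3.** *Let $f$ have a configuration of rank $r$. Fix profiles $g_j$ and an integer $n$. Arbitrarily $C^r$-close to $f$ there is a map in $\mathcal D$ such that, for some integer $T\ge n$, all $j$ and all integers $\tau\in[T,nT]$,*
$$\Phi_{B_j}(T)>\frac{\varphi(T)}T,\qquad \left|\frac{\Phi_{B_j}(\tau)}{\Phi_{B_j}(T)}-g_j\Big(\frac\tau T\Big)\right|<\frac1n. \tag{4}$$

Proposition 2 is proved in Appendix A, and Proposition 3 in Appendices B–E.

*Proof of Theorem 1.* For given profiles and $n$, the maps satisfying (4) for some $T\ge n$ form an open set, by (F2). This set is dense in $\mathcal O$ by the two propositions, because every nonempty open subset of $\mathcal D$ contains a $C^r$-ball for some $r$.

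Intersect these sets over all $n$ and over a countable family of $m$-tuples of profiles that is dense for locally uniform convergence. Given any $m$-tuple, approximate it within $1/n$ on $[1,n]$ by a member of the family, and let $T_n$ be the corresponding time. This gives (3). The last assertion follows from $P_B\ge\Phi_B$. ∎

### B. Strip-width transition

The restriction $a<1/4$ cannot be replaced by any larger bound.

**Theorem 4.** *Let $1/4<a<1/2$. There is a constant $C$ such that, for all large $K$ and all $f$ near $f_K$,*
$$\Phi_{B_{[a]}}(\tau)\le2\,(1-2a+C/K)^\tau\qquad(\tau\ge1).$$

This is the familiar exponential escape from a horseshoe, and its short proof is in Appendix A. The two strips used in [11] lie on opposite sides of the transition. For one and the same generic map near $f_K$ with $K$ large, $B_{[0.3]}$ gives exponential decay while $B_{[0.1]}$ runs through every profile.

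### C. Weak coupling

Couple two maps $f,f'\in\mathcal D$ by applying, before $f\times f'$, the kicks
$$y_l\mapsto y_l-(-1)^l\beta\sin2\pi(x_1-x_2),\qquad l=1,2.$$
For two standard maps this is the four-dimensional model of [11].

**Corollary 5.** *Let $f$ be generic as in Theorem 1, and let $f'$ be arbitrary. Given exponents $\gamma_j\ge0$ and an integer $n$, there are $T\ge n$ and $\beta_0>0$ such that, for $|\beta|<\beta_0$, the coupled map satisfies*
$$\left|\Big(\frac\tau T\Big)^{\gamma_j}\frac{P_{B_j\times\mathbb T^2}(\tau)}{P_{B_j\times\mathbb T^2}(T)}-1\right|<\frac1n\qquad(T\le\tau\le nT,\ 1\le j\le m).$$

*Proof.* For $\beta=0$ this follows from Theorem 1. Only finitely many strict inequalities are involved, and (F2) holds in any dimension. ∎

## V. Conclusions

Near the strongly kicked standard map, monotonicity is generically the only constraint on the continuous shapes of recurrence transients. Exponents measured on different admissible sets are independent, even for nested sets. The transient time-scale, bounded from below numerically in [11] for the model studied there, is infinite in this setting. The orbits responsible are not islands cut by $\partial B$: they reach a trap and leave it along the invariant manifolds of a saddle.

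The result has limits. It concerns large $K$ and Baire-generic perturbations, so it does not cover the exact sine map or the values $K=0.60$ and $0.65$ of [11]. In four dimensions we obtain any finite number of windows at weak coupling, but not infinitely many on an open set of maps.

The statistic is the area-weighted one of Eq. (2). Positive metric entropy for large $K$ has recently been established [21], but we do not claim that our delayed orbits belong to a single ergodic component. Finally, we give no bound on the times $T_n$, and an ensemble-averaged exponent as in [6] is not excluded.

## Appendix A: Tangencies outside a strip

**Symbolic orbits.** For $f$ near $f_K$, replace the coordinate $y$ by $x\circ f^{-1}$. An orbit becomes a sequence $x_i\in[0,1]$, with phase points $(x_i,x_{i-1})$, solving
$$\phi(x_i)+e(x_i,x_{i-1})-x_{i-1}-x_{i+1}\in\mathbb Z. \tag{A1}$$
Take $\mathcal O$ so small that $\|e\|_{C^2}<1/K$ and the change of coordinates is within $1/K$ of the identity in $C^1$.

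Fix a small $\kappa>0$, and let $\mathcal G$ be the set of points of $[0,1]$ at distance at least $\kappa$ from $1/4$ and $3/4$. Constants in this appendix may depend on $a$ and $\kappa$, but not on $K$, $f$ or the lengths of words. On $\mathcal G$ we have $|\phi'|\asymp K$ and $\phi''=O(K)$.

A *symbol* $\nu$ consists of an integer $M_\nu$ and a closed interval $I_\nu\subset\mathcal G$ that $\phi$ maps onto $[M_\nu-1,M_\nu+3]$. Site $i$ carries $\nu$ if $x_i\in I_\nu$ and the left side of (A1) equals $M_\nu$. Solving (A1) for $x_i$ is a contraction with constant $O(1/K)$. Hence a word $w=\nu_1\dots\nu_n$ and boundary values $x_0,x_{n+1}\in[0,1]$ determine $x_1,\dots,x_n$ uniquely. Write $x_1=X_w(x_0,x_{n+1})$.

The Jacobian $J$ of these $n$ equations is tridiagonal. Its diagonal entries are $\phi'(x_i)+O(1/K)$, its upper entries are $-1$, and its lower entries are $-1+O(1/K)$. A Neumann series gives $|(J^{-1})_{il}|\le(C/K)^{|i-l|+1}$, so
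$$\sum_{i=1}^n|dx_i|=O(1/K)\,(|dx_0|+|dx_{n+1}|).$$
The same bound follows for $d\log|\det J|=\operatorname{tr}(J^{-1}dJ)$. By Cramer's rule there is therefore a constant $D_w$ with
$$\frac{\partial X_w}{\partial x_{n+1}}=\frac1{\det J}=D_w\,(1+O(1/K)). \tag{A2}$$
The same kind of estimate holds for $\partial x_n/\partial x_0=\prod_i(1-e_y(x_i,x_{i-1}))/\det J$.

An infinite future word $\omega$ gives a stable curve $x_1=s_\omega(x_0)$. An infinite past word gives an unstable curve $x_{-1}=u_\omega(x_0)$. Differentiating (A1) shows that their first and second derivatives are $O(1/K)$, and that they depend continuously on the words in $C^1$. A periodic word gives a saddle, and eventually periodic words give arcs of its invariant manifolds.

**Proof of Theorem 4.** Take $\kappa<a-1/4$. If $x_1,\dots,x_\tau\in[a,1-a]$, these sites carry symbols whose intervals meet $[a,1-a]$. Fix $x_0$. By (A2) and diagonal dominance, the values of $x_1$ belonging to one word have total length at most
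$$\prod_{i=1}^\tau\frac{1+C/K}{\min_{I_{\nu_i}}|\phi'|}.$$
The sum of $1/\min_{I_\nu}|\phi'|$ over these symbols is a Riemann sum for the length of $[a,1-a]$, and equals $1-2a+O(1/K)$. Sum over words and integrate in $x_0$. The factor $2$ absorbs the change of coordinates. ∎

We now prove Proposition 2, taking $\kappa<(1/4-a)/4$.

**Two thick Cantor sets.** Use for the moment only symbols with $I_\nu\subset(a,1-a)$. Put $C^+=\{s_\omega(1/4)\}$ and $C^-=\{u_\omega(1/4)\}$. We describe $C^+$; the description of $C^-$ is the same.

The words beginning with $w$ form a *cylinder*, whose *children* are the cylinders $w\nu$. On the child $w\nu$,
$$\phi(x_{n+1})=M_\nu+\bar x+x_{n+2}+O(1/K).$$
Here $\bar x$ is a chosen point of the last interval of $w$, or $1/4$ if $w$ is empty. The extreme values of $x_{n+2}$ are $a+O(1/K)$ and $1-a+O(1/K)$. By (A2), every cylinder thus has the following structure in units of $|D_w|$.

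- Its children form three *blocks* of lengths $1/4-a-\kappa$, $1/2-2\kappa$ and $1/4-a-\kappa$, separated by two gaps of length $2\kappa$, all up to $O(1/K)$.
- Inside a block, children and gaps alternate and have lengths $\asymp1/K$. The ratio of a child to an adjacent gap is $(1-2a)/(2a)+O(1/K)$.

We recall Newhouse's thickness [22]. Remove the bounded gaps of a Cantor set from its convex hull one at a time, so that each removal splits an interval in two. Take the infimum of the ratios of the shorter part to the gap, and then the supremum over orders of removal. The *gap lemma* says that two Cantor sets whose thicknesses have product greater than $1$ intersect, unless one lies in a bounded or unbounded gap of the other.

Remove gaps level by level, starting in each cylinder with the two wide ones. The thickness of $C^\pm$ is then at least
$$\min\{3/2,\ (1-2a)/(2a)\}-O(1/K),$$
which exceeds $1$ because $a<1/4$. The same bound holds for every *piece*, meaning a union of consecutive children in one block.

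**One tangency.** Suppose $\omega$ and $\omega'$ first differ after the common word $w$. By (A2),
$$s_\omega(x)-s_{\omega'}(x)=D_w(1+O(1/K))(x_{n+1}-x'_{n+1}).$$
The last factor has modulus at least $c/K$, and it changes by $O(K^{-2})$ when $x$ moves by $O(1/K)$. Hence, for $x=1/4+O(1/K)$,
$$s_\omega(x)-s_{\omega'}(x)=(1+O(1/K))\big(s_\omega(1/4)-s_{\omega'}(1/4)\big), \tag{A3}$$
and likewise for unstable curves.

Take curves $u,s$ with $u(1/4)=\alpha\in C^-$ and $s(1/4)=\alpha'\in C^+$. On $|x-1/4|\le\kappa/2$ put
$$\Delta(x)=\phi(x)+e(x,u(x))-u(x)-s(x).$$
Then $\Delta''\le-cK$, and the maximum $v(\alpha,\alpha')$ of $\Delta$ is attained at $1/4+O(1/K)$. If this maximum is an integer, (A1) shows that the image of the unstable curve is quadratically tangent to the stable curve.

We have $v=\phi(1/4)-\alpha-\alpha'+O(1/K)$. By (A3), the difference quotients of $v$ in each variable are $-1+O(1/K)$. Extend $v$ to the plane with the same properties, by linear interpolation across gaps and with slope $-1$ outside the hulls.

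Choose an integer $M_0$ with $t_0=\phi(1/4)-M_0\in[1/2,3/2]$. The level set $v=M_0$ is a graph
$$\alpha'=\Xi(\alpha)=t_0-\alpha+O(1/K),$$
whose difference quotients are $-1+O(1/K)$. Thus $\Xi$ changes thickness only by a factor $1+O(1/K)$.

The hulls of $\Xi(C^-)$ and $C^+$ overlap, since $|t_0-1|\le1/2<1-2a$. Both are longer than $1/2$, and so longer than any bounded gap. The gap lemma gives a tangency.

**Many tangencies.** Precompose $f$ with $(x,y)\mapsto(x,y+\vartheta c(x))$. Here $c$ equals $1$ for $|x-1/4|\le\kappa/2$ and is supported in $|x-1/4|<\kappa$. This leaves $C^\pm$ unchanged and moves the graph of $\Xi$ at speed close to one.

Given a solution $\Xi(\alpha)=\alpha'$, take a deep cylinder of $C^+$ containing $\alpha'$, of length $\ell$. Take also the deepest cylinder of $C^-$ that contains $\alpha$ and has length at least $\ell K^{-1/2}$. Its children have length $O(\ell K^{-1/2})$, so it contains two adjacent disjoint pieces of length $\asymp\ell K^{-1/2}$.

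A shift $\vartheta=O(\ell K^{1/2})$ carries the images of both pieces inside the hull of one block of the first cylinder. That block has length $\asymp\ell$ and gaps $O(\ell/K)$. By the gap lemma each image meets $C^+$, and it continues to do so under sufficiently small further shifts.

Keep the first piece and repeat the argument inside the second. Since $\ell$ is arbitrarily small, an arbitrarily small total shift produces $mr$ distinct tangency points in the strip $|x-1/4|<\kappa/2$.

**The saddles.** For each $i>j$, mark a point $(x^{ij},y^{ij})\in B_i\setminus\overline{B_j}$ that has $|y^{ij}|>a$ and lies on none of the boundaries. Mark also one point in each $B_j$. These choices are made before $K$. We may assume that all the marked coordinates are interior to $\mathcal G$, after decreasing $\kappa$.

For $j<m$, define $p_j$ by a periodic word made of one pair of symbols for each $i>j$. The first symbol of the pair lies within $O(1/K)$ of $y^{ij}$, and the second within $O(1/K)$ of $x^{ij}$. For $p_m$, repeat one symbol inside $(a,1-a)$.

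Each point of the orbit of $p_j$ either has $|x|>a$ or is $O(1/K)$-close to some $(x^{ij},y^{ij})$. Thus $p_j$ satisfies conditions 1 and 2.

Let $(x,y)$ be the point marked in $B_j$. A future word that starts with a symbol near $x$ and continues with the word of $p_j$ gives a stable curve passing within $O(1/K)$ of $(x,y)$. A past word that starts near $y$ gives such an unstable curve. This proves condition 3.

Finally, assign $r$ tangency points to each $j$. Replace the far tails of their past and future words by the word of $p_j$, without cutting any pair. The curves move arbitrarily little in $C^1$.

Restore each tangency by a small translation and rotation, cut off in a fixed small disc about its point. These discs are disjoint, and the half-orbits avoid them because they stay in $\mathcal G$. The tangencies are now homoclinic, remain quadratic, and satisfy condition 1. ∎

## Appendix B: Homoclinic bands

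Let $p$ be a saddle of period $n_0$. By the Birkhoff normal form and the symplectic Sternberg theorem [23], there are smooth area-preserving coordinates near $p$ in which
$$f^{n_0}(\xi,\eta)=\big(\Lambda(\xi\eta)\,\xi,\ \eta/\Lambda(\xi\eta)\big),\qquad \Lambda(0)=\lambda,\quad0<|\lambda|<1. \tag{B1}$$
Below, $k$ is large and even, and $\lambda_k=\lambda^k$. A small Hamiltonian $\Psi(\eta)$, multiplied by a cut-off in $\xi$, gives a localized perturbation equal to the shear $\xi\mapsto\xi-\Psi'(\eta)$ near $\xi=0$.

**Lemma 6** (cf. [17]). *Let $\Gamma$ and $\Gamma'$ be distinct orbits of homoclinic tangency of $p$, of orders $n\ge1$ and $1$ respectively. An arbitrarily $C^\infty$-small perturbation, supported near one point of each, creates a tangency of order at least $n+1$. Its orbit lies in any prescribed neighbourhood of $\overline\Gamma\cup\overline{\Gamma'}$.*

*Proof.* Near a point $(0,\eta^0)\in\Gamma$, the stable manifold contains a graph
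$$\xi=A(\eta-\eta^0)^{n+1}+\cdots,\qquad A\ne0.$$
Near a point $(\xi^0,0)\in\Gamma'$, the unstable manifold contains a parabola. After a local translation by $t$, it reads
$$\eta=t+A'(\xi-\xi^0)^2+\cdots,\qquad A'\ne0.$$

Put $\delta=\varsigma\lambda_k^{3/(2n+1)}$, with $\varsigma$ in a compact subinterval of $(0,\infty)$. Parametrize an arc of the parabola by $\xi-\xi^0=\pm(\lambda_k\delta)^{1/2}v$, with $v$ near $1$. Choose $t=O(\lambda_k)$ so that $k$ applications of (B1) send the point $v=1$ to the line $\eta=\eta^0$.

On this arc $\xi\eta=O(\lambda_k)$. The $v$-derivatives of $\xi\eta$ are $O(\lambda_k\delta)$, because $\lambda_k=O(\delta)$. Hence $\Lambda(\xi\eta)^k/\lambda_k=1+O(k\lambda_k)$, with $v$-derivatives $O(k\lambda_k\delta)$. The image of the arc is therefore
$$\xi=\xi_k\pm\lambda_k^{3/2}\delta^{1/2}(v-1+o(1)),\qquad \eta=\eta^0+\delta\big(A'(v^2-1)+o(1)\big),$$
where $\xi_k\to0$ and the errors are small in $C^{n+1}$.

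This image is a graph over $\eta$. Its $l$-th derivative at $\eta^0$, for $1\le l\le n+1$, is
$$\pm(c_l+o(1))\,\lambda_k^{3/2}\delta^{1/2-l},\qquad c_l\ne0,$$
because no derivative of the square root vanishes. For $l=n+1$ this equals $\pm(c_l+o(1))\varsigma^{-n-1/2}$. By the intermediate value theorem, a choice of the sign and of $\varsigma$ makes it equal to $(n+1)!A$.

All lower derivatives tend to zero, and a small polynomial shear near $(0,\eta^0)$ removes them together with $\xi_k$. The new orbit follows $\Gamma'$, passes near $p$, and then follows $\Gamma$. It crosses each support only once. ∎

We start the proof of Proposition 3 by applying the lemma at most $r-1$ times for each $p_j$. Small supports leave the other tangencies intact. We obtain a tangency of order at least $r$, with stable graph $\xi=O(|\eta-\eta^0|^{r+1})$.

Cut off a primitive of this function at distance $\epsilon$ from $\eta^0$. The resulting Hamiltonian has $C^{r+1}$ norm $O(\epsilon)$, and its shear makes an arc of the unstable manifold coincide with the stable manifold. Thus, after a $C^r$-small perturbation, each $p_j$ has a *band*, that is, an arc of homoclinic points. Conditions 1–3 still hold for the saddles and the bands.

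## Appendix C: A flat periodic orbit

The saddle orbits are distinct, by conditions 1 and 2. We may therefore shorten the bands and choose disjoint neighbourhoods $\mathcal N_j$ of the closures of their orbits, with $\mathcal N_j$ avoiding $\overline{B_j}$ and all the boundaries. Appendices C and D take place in one $\mathcal N_j$, and we omit the index.

**Return map.** Take the chart (B1) so small that its first $n_0-1$ images miss it. The band gives
$$f^{n_1}(0,\eta)=(b(\eta),0),\qquad b'\ne0,$$
for $\eta$ in an interval $I$. We shorten $I$ so that $|\lambda|\max_I|\eta|<\min_I|\eta|$, and so that a thin rectangle $W$ around $\{0\}\times I$ misses its first $n_1$ images.

By condition 3, the chart contains a point $(0,\eta^*)$ with $|\eta^*|<\min_I|\eta|$ whose forward orbit meets $B$. It also contains a point $(\xi^*,0)$ whose backward orbit meets $B$. Fixed neighbourhoods of these points, which we call the *exit* and the *entry*, reach $B$ in bounded time for all maps near $f$.

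Set $\xi=\lambda_ku$, and let $G_k$ be $f^{n_1+kn_0}$ in the coordinates $(u,\eta)$. Area preservation gives
$$f^{n_1}(\lambda_ku,\eta)=\big(b(\eta)+O(\lambda_k),\ -\lambda_ku/b'(\eta)+O(\lambda_k^2)\big).$$
By (B1), $G_k$ converges with all derivatives to
$$G(u,\eta)=(b(\eta),\,-u/b'(\eta)),$$
on compact sets where the second coordinate of the image stays in the chart.

Precompose $f$ with the shear $\xi\mapsto\xi-\lambda_k\psi(\eta)$, localized in $W$. If $\psi$ remains bounded in $C^\infty$, this perturbation tends to zero as $k\to\infty$. We prescribe $\psi$ only on part of $I$, so it can be completed to the derivative of a compactly supported function.

By the choice of $I$ and $\eta^*$, none of the passages used below meets $W$ at an intermediate time. The return map is thus exactly
$$F(u,\eta)=G_k(u-\psi(\eta),\eta).$$

**Choice of jets.** Fix an even $d>r+1$, put $N=d+3$, and choose distinct interior points $\eta_0,\dots,\eta_{N-1}$ of $I$, indexed cyclically. The map $G_k$ has a generating function $\mathcal L(\eta,\eta')$ close to $b(\eta)\eta'$. The chosen points form a periodic orbit of $F$ if we set
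$$\psi(\eta_i)=\partial_2\mathcal L(\eta_{i-1},\eta_i)+\partial_1\mathcal L(\eta_i,\eta_{i+1}).$$

Its variational equation has the form
$$b_{i-1}z_{i-1}+b_iz_{i+1}=(\psi'(\eta_i)-a_i)\,z_i,\qquad b_i=\partial_1\partial_2\mathcal L(\eta_i,\eta_{i+1}).$$
The $b_i$ have a common sign, and the $a_i$ do not depend on $\psi'$.

Since $N$ is odd, there are $r_i>0$ with $|b_i|r_ir_{i+1}=1$ for all $i$. Put
$$v_i=r_i\big(\cos(2\pi i/N),\ \sin(2\pi i/N)\big).$$
Then $b_i\det(v_i,v_{i+1})$ is independent of $i$, so $b_{i-1}v_{i-1}+b_iv_{i+1}$ is a multiple of $v_i$. Choose $\psi'(\eta_i)$ to match this multiple.

The variational equation now has two independent periodic solutions, so $DF^N$ is the identity on the orbit. Let $L_i$ be the linear form giving the displacement of $\eta_i$ in terms of the initial displacement. These forms are pairwise non-proportional, because the vectors $v_i$ are.

Use coordinates $Z=(X,Y)=(\eta-\eta_0,\,u_0-u)$ centred at the periodic point $(u_0,\eta_0)$. Write $\mathsf X_h=(\partial_Yh,-\partial_Xh)$ for the field of a Hamiltonian $h$, and $\mathcal F_h$ for its time-one map.

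For $2\le l\le d$, changing $\psi^{(l)}(\eta_i)$ leaves the $(l-1)$-jet of $F^N$ fixed. It adds to the terms of degree $l$ an arbitrary multiple of the field of $L_i^{l+1}$. Since $N\ge l+2$, these powers span all homogeneous polynomials of degree $l+1$. Also, two area-preserving germs tangent to the identity with equal $(l-1)$-jets differ in degree $l$ by a Hamiltonian field. Induction on $l$ therefore gives
$$F^N(Z)=Z+\mathsf X_{h_0}(Z)+O(|Z|^{d+1}),\qquad h_0=Y|Z|^d. \tag{C1}$$
The jets of $\psi$ can be chosen continuously in $G_k$. Hence $\psi$ converges as $k\to\infty$, and (C1) is uniform in $k$.

**Invariant cone.** Let $(X',Y')$ be the image of a small $Z$ under any map of the form (C1). In the cone $|Y|\le X$,
$$\tfrac12|Z|^d\le X'-X\le C|Z|^d,\qquad |Y'|\le|Y|+\tfrac12|Z|^d\le X'. \tag{C2}$$
Orbits thus stay in the cone and move to the right. The inverse map behaves in the same way in the cone $|Y|\le-X$, moving to the left. Fix $\delta>0$, independent of $k$, so that this holds for $|Z|\le3\delta$, with steps much shorter than $\delta$.

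**Connection with $B$.** Fix a large integer $M$ and numbers $\delta=\delta_0<\dots<\delta_M=\delta+\delta^d/4$. For $\ell=1,\dots,M$, modify $\psi$ only on $\delta_{\ell-1}<|X|<3\delta$, making it equal to the constants
$$\begin{aligned}
\psi^+&=u_0+b'(\eta_0)\eta^* &&\text{on }\delta_\ell\le X\le2\delta,\\
\psi^-&=\xi^*-u_0+\psi(\eta_0) &&\text{on }-2\delta\le X\le-\delta_\ell.
\end{aligned}$$
We call this modification *wall $\ell$*. For small $\delta$ it does not affect the passages near $\eta_1,\dots,\eta_{N-1}$.

A forward orbit in the cone that lands in $[\delta_\ell,2\delta]$ is next sent to $\eta=\eta^*+O(\delta)+o(1)$, and hence into the exit. Along a backward orbit, the inverse shear acts last and changes only $u$. A backward orbit that lands in $[-2\delta,-\delta_\ell]$ thus has $u=\xi^*+O(\delta)+o(1)$, and $k$ backward applications of (B1) take it into the entry. We take $\delta$ small enough for both statements.

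Let $X_+$ be the first value of $X$ beyond $\delta$ along a forward orbit in the cone. It does not depend on $\ell$. By (C2), a step taken from there is longer than $\delta_M-\delta_0$. The orbit therefore reaches the exit unless $X_+\in(\delta_{\ell-1},\delta_\ell)$. The same holds backwards. Consequently:

**(W)** *A forward orbit in the right cone fails to reach the exit for at most one of the $M$ walls. The same is true of a backward orbit in the left cone and the entry.*

Now fix $k$ large enough for all $M$ walls. The periodic orbit has period $q=N(n_1+kn_0)$ and lies in $\mathcal N_j$. It passes close to every point of the orbit of $p_j$, so it visits every $B_i$ with $i>j$.

## Appendix D: A slow channel

**A plateau.** By (C1), $F^{-N}\circ\mathcal F_{h_0}=\mathrm{id}+O(|Z|^{d+1})$. Cut off the generating function of this map between the radii $10\rho$ and $20\rho$, and precompose with the result. The return map then equals $\mathcal F_{h_0}$ for $|Z|\le10\rho$. The perturbation is $O(\rho^{d+1-r})$ in $C^r$. It preserves the form (C1) uniformly in $\rho$, so (C2) still holds for small $\rho$.

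Let $\chi$ be a smooth even function, non-increasing on $[0,\infty)$, equal to $1$ exactly on $[-1,1]$ and zero outside $[-2,2]$. Put
$$\varrho=|Z|\big(1-\chi(X/\rho)\chi(Y/\rho)\big),\qquad h=Y\varrho^d.$$
The function $\varrho$ is smooth, vanishes exactly on the square $\Pi=[-\rho,\rho]^2$, and is non-decreasing in $|Y|$.

We have $h=h_0$ outside $[-2\rho,2\rho]^2$, and $\|h-h_0\|_{C^{r+1}}=O(\rho^{d-r})$. A second small perturbation therefore makes the return map equal to $\mathcal F_h$ for $|Z|\le9\rho$. It is the identity on $\Pi$.

After this has been done for every $j$, we call the result a *background map*. Once the radii $\rho_j$ are fixed there are only $M^m$ background maps, one for each choice of walls.

**Prescribed speeds.** Choose a smooth even function $\theta$, bounded between positive constants and strictly decreasing on $[0,1]$. We require its continuous distribution function
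$$\hat g(s)=\operatorname{Leb}\{\alpha\in[0,1]:\theta(\alpha)>s\}$$
to be as close as desired to $g$ on $[1,n]$. To obtain it, invert a smooth strictly decreasing approximation of $g$ and adjust it near $\alpha=0$.

Put $\bar\theta=\int_0^1\theta$. Let $\omega(Y)$ be the inverse function of $\alpha\mapsto(\rho/\bar\theta)\int_0^\alpha\theta$. Then $\omega'>0$, $\omega(\pm\rho)=\pm1$, and $w=\omega(Y)/Y$ is smooth and positive.

Take a smooth $\zeta$ with $\zeta(0)=1$, $\zeta=0$ on $[2,\infty)$ and $-1<\zeta'\le0$. For large integers $T$ define
$$h_\varepsilon=h+\varepsilon\,\omega(Y)\,\zeta(\sigma),\qquad \sigma=\frac{\varrho^d}{\varepsilon w(Y)},\qquad \varepsilon=\frac{2q\rho^2}{\bar\theta\,T}.$$
The support of $h_\varepsilon-h$ shrinks to $\Pi$. Since $\sigma=(\varepsilon^{-1/d}\varrho\,w^{-1/d})^d$, we have
$$\|h_\varepsilon-h\|_{C^{r+1}}=O(\varepsilon^{1-(r+1)/d})\to0.$$
Let $f_T$ be obtained from a background map by replacing $\mathcal F_h$ with $\mathcal F_{h_\varepsilon}$, for every $j$. It tends to that background map in $C^r$ as $T\to\infty$.

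Define the *channel*
$$Q=\{|X|\le4\rho,\ |Y|\le2\rho,\ |h_\varepsilon|\le3\varepsilon\}.$$
On the support of $h_\varepsilon-h$, for small $\varepsilon$,
$$|h_\varepsilon|=\varepsilon|\omega|\,(\sigma+\zeta(\sigma))\le2\varepsilon|\omega|<3\varepsilon.$$
By conservation of energy, $f_T$ differs from the background map only on the channels. Moreover
$$\partial_Yh_\varepsilon=(1+\zeta')\,\partial_Yh+\varepsilon(\zeta-\sigma\zeta')\,\omega'>0,$$
because $\partial_Yh>0$ off $\Pi$ and $\sigma=0$ on $\Pi$. Each level $h_\varepsilon=\varepsilon\alpha$, with $|\alpha|\le3$, thus crosses $Q$ from left to right.

**Transit times.** Flow time and energy are area-preserving coordinates on $Q$ in the $Z$-plane. The *entrance* $\mathcal E$, swept out by the left edge during one unit of flow time, therefore has phase-space area
$$\mu(\mathcal E)=6\varepsilon\lambda_k=\frac{3V}T,\qquad V=\frac{4q\rho^2\lambda_k}{\bar\theta}. \tag{D1}$$
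The variable $\alpha$ is uniformly distributed on it.

Let $t(\alpha)$ be $q$ times the flow time across $Q$. On $\Pi$ we have $h_\varepsilon=\varepsilon\omega(Y)$. A level with $|\alpha|\le1$ crosses $\Pi$ at speed $\varepsilon\bar\theta/(\rho\,\theta(\alpha))$, and this contributes exactly $T\theta(\alpha)$ to $t(\alpha)$. The other levels miss $\Pi$.

The flow time spent outside $\Pi$, integrated over the energy, is the area of $Q\setminus\Pi$. This area tends to zero because $|h|\le3\varepsilon$ on $Q$. Since $\varepsilon T$ is constant, it follows that
$$t(\alpha)/T\to\theta(\alpha)\,\mathbf 1_{|\alpha|\le1}\quad\text{in }L^1[-3,3].$$
Hence, for any constant $C$ and uniformly in $s\in[1,n]$,
$$\mu\{z\in\mathcal E:\ t(\alpha)\ge sT\pm C\}=\frac VT\big(\hat g(s)+o(1)\big). \tag{D2}$$

An orbit leaves $Q$ in the right cone, with $X>4\rho$, and it arrives from the left cone, with $X<-4\rho$. By (C2), it reaches the walls in a time bounded independently of $T$.

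Call a point of $\mathcal E$ *good* if its orbit continues through the walls to both the exit and the entry. By (W), each point is bad for at most two walls. For each $T$ we can therefore choose a wall such that
$$\mu(\text{bad points of }\mathcal E)\le\frac2M\,\mu(\mathcal E)=\frac{6V}{MT}. \tag{D3}$$
While it crosses the channel, an orbit stays in $\mathcal N_j$ and so avoids $B_j$. A good point thus lies on an excursion from $B_j$ of length $t(\alpha)+O(1)$, within $O(1)$ steps of its start. These constants do not depend on $T$.

## Appendix E: Counting excursions

We restore the index $j$ and complete the proof of Proposition 3. Fix $j$ and an integer $\tau\in[T,nT]$. Consider the excursions of $f_T$ from $B_j$ of length at least $\tau$, measured by the area of their starting points.

**Excursions meeting no channel.** These are also excursions of a background map. There are finitely many background maps, all independent of $T$. By (F1), the total area is $o(1/T)$.

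**Excursions meeting $Q_i$ with $i\ne j$.** The periodic orbit in $\mathcal N_i$ avoids $\partial B_j$, so there are two cases.

If it visits $B_j$, as it always does for $i<j$, then for small $\rho_i$ every point of $Q_i$ reaches $B_j$ within $q_i$ steps in both time directions. No long excursion meets $Q_i$.

Otherwise $i>j$ and the periodic orbit avoids $\overline{B_j}$. The first point of the excursion in $Q_i$ must then lie in $\mathcal E_i$. Indeed, any other point of $Q_i$ was already in $Q_i$ one period earlier, with no visit to $B_j$ in between. By (F3) and (D1), these excursions have area at most $3V_i/T$.

**Excursions meeting $Q_j$.** For the same reason, the first point in $Q_j$ lies in $\mathcal E_j$. Either it is bad, or $t(\alpha)\ge\tau-O(1)$.

Conversely, a good point with $t(\alpha)\ge\tau+O(1)$ lies on an excursion of the required length. Two such points cannot lie on the same excursion: both would be within $O(1)$ steps of its start, yet a whole transit would separate them. Thus (F3), (D2) and (D3) bound this class from both sides.

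Adding the three classes gives, uniformly for $\tau\in[T,nT]$,
$$\left|\frac{T\,\Phi_{B_j}(\tau)}{V_j}-\hat g_j\Big(\frac\tau T\Big)\right|\le\frac6M+3\sum_{i>j}\frac{V_i}{V_j}+o(1)\qquad(T\to\infty). \tag{E1}$$

It remains to order the choices. First take each $\hat g_j$ close to $g_j$ and take $M$ large. Next choose the numbers $k$ of Appendix C. Then choose $\rho_1,\rho_2,\dots,\rho_m$ successively, so small that the sums in (E1) are negligible; this is possible because $V_j\propto\rho_j^2$. Finally take $T$ large. Every perturbation is then as small as we wish in $C^r$, and so is the right side of (E1).

Since $g_j(1)=1$, dividing the estimate at $\tau$ by the estimate at $T$ gives the second inequality in (4). Also $\Phi_{B_j}(T)\ge V_j/(2T)$ with $V_j$ independent of $T$, which gives the first. ∎
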